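\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[A short proof of instability around rough profiles]{A short proof of nonlinear instability around rough velocity profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\LL}{\boldsymbol{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pin}{p_{\mathrm{in}}}
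\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\hspace{-1pt}|\hspace{-1pt}|#1|\hspace{-1pt}|\hspace{-1pt}|}
\DeclareMathOperator{\Div}{div}

\begin{document}

\begin{abstract}
Baradat proved that around any Penrose unstable measure, the Vlasov-Poisson equation is almost Lyapounov unstable, and the kinetic Euler and Vlasov-Benney equations are ill-posed. His main theorem, from which these facts follow, provides analytic solutions to a multiphasic system for a time dictated by the unstable spectrum. We give a short and self-contained proof of this theorem and of these consequences. For irrotational phases the system is in conservation form, and its Duhamel integral is a contraction in a single Banach algebra of Duchon--Robert type, so that no Cauchy-Kovalevskaia theorem is needed. The linear estimate comes from a scalar Volterra equation and Harnack's inequality.
\end{abstract}

\maketitle
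\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper gives a simpler proof of the main result of Baradat \cite[Theorem~6.1]{Bar}, and of the two instability theorems \cite[Theorems~2.2 and~2.3]{Bar} that it implies. They concern Vlasov equations near homogeneous equilibria which are merely measures in the velocity variable. We first recall the equations.

\subsection{The physical models}
We work on $\T^d:=\R^d/2\pi\Z^d$, with its Lebesgue measure normalized to have mass one. The unknown $f(t,x,v)\geq0$ satisfies
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf-\nabla_xU\cdot\nabla_vf=0,\qquad \varrho:=\int f\dd v,
\end{equation}
together with one of the relations
\begin{align}
-\Delta U&=\varrho-1&&\text{(Vlasov-Poisson)},\tag{VP}\label{VP}\\
\varrho&=1&&\text{(kinetic Euler)},\tag{KE}\label{KE}\\
U&=\varrho-1&&\text{(Vlasov-Benney)}.\tag{VB}\label{VB}
\end{align}
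The total mass is one and $U$ has zero mean. In \eqref{KE}, $U$ is the pressure which enforces the constraint. The last two models arise as quasineutral limits of Vlasov-Poisson systems.

\subsection{Penrose unstable profiles}
Every probability measure $\mu$ on $\R^d$ is a stationary solution. For $n\in\Z^d\setminus\{0\}$ we always write $\nu:=n/|n|$, and we set
\[
I_n(z):=\int\frac{\dd\mu(w)}{(z+i\nu\cdot w)^2},\qquad \Re z>0.
\]
The criterion of Penrose \cite{Pen} takes the following form.
\begin{Def}\label{penrose}
The measure $\mu$ is unstable for \eqref{VP}, \eqref{KE} or \eqref{VB} if for some $n\neq0$, the function $I_n$ takes the value $-|n|^2$, $0$ or $-1$ respectively.
\end{Def}

\subsection{Known results}
\subsubsection*{Smooth profiles}
Lyapounov instability for \eqref{VP} is due to Guo and Strauss \cite{GS}, and was strengthened by Han-Kwan and Hauray \cite{HH} and by Han-Kwan and Nguyen \cite{HN1}. Ill-posedness of \eqref{KE} and \eqref{VB} near analytic profiles was obtained by Han-Kwan and Nguyen \cite{HN2}, in the line of M\'etivier \cite{Met}. Grenier and Nguyen \cite{GN} construct local analytic solutions to these two equations with generator functions. Bian \cite{Bian} uses the same tool to sum an expansion in growing modes; this requires a finite spectral abscissa, which \eqref{KE} and \eqref{VB} do not have near an unstable profile.

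\subsubsection*{Rough profiles}
The closest work is of course \cite{Bar}, whose framework we adopt, and which we quote with the numbering of the arXiv version. Recently, Baradat, Ertzbischoff and Han-Kwan \cite{BEH} developed a multiphasic theory in Sobolev spaces for force fields which are one derivative smoother than the moments of $f$. It yields Lyapounov instability of rough profiles for \eqref{VP}, which is more than what is proved here for that equation. In \eqref{KE}, \eqref{VB} and the abstract model of \cite{Bar}, the force loses a derivative instead. For these, we know of no earlier proof than that of \cite{Bar}, nor of any later one.

\section{The results for measure-valued profiles}
\subsection{Notion of solution}
When $f(t,x,\cdot)$ is a finite nonnegative measure, we write $\langle f,\varphi\rangle(t,x):=\int\varphi(v)f(t,x,\mathrm{d}v)$ and $\varrho:=\langle f,1\rangle$.
\begin{Def}
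Such an $f$ is a solution, weak in $v$ and strong in $x$, if \eqref{VP}, \eqref{KE} or \eqref{VB} holds and if for all $\varphi\in C_c^\infty(\R^d)$, in the classical sense,
\begin{equation}\label{weak}
\partial_t\langle f,\varphi\rangle+\Div\langle f,v\varphi\rangle+\nabla U\cdot\langle f,\nabla\varphi\rangle=0.
\end{equation}
\end{Def}

\subsection{Instability and ill-posedness}
The next statement gathers Theorems~2.2 and~2.3 of \cite{Bar}. We write $a\asymp b$ when $a/b$ stays between two positive constants (this is denoted by $\sim$ there).
\begin{Thm}\label{kinetic}
Let $\mu$ be unstable for one of the three models. Let $\varphi_1,\dots,\varphi_N\in C_c^\infty(\R^d)$, $s\in\N$ and $\alpha\in(0,1]$. This model has solutions $f^k$ on intervals $[0,T_k]$, with potentials $U_k$, such that
\begin{equation}\label{ratio}
\frac{\|U_k\|_{L^1((0,T_k)\times\T^d)}}{\sum_{i=1}^N\|\langle f^k|_{t=0},\varphi_i\rangle-\langle\mu,\varphi_i\rangle\|^\alpha_{W^{s,\infty}(\T^d)}}\underset{k\to+\infty}{\longrightarrow}+\infty.
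\end{equation}
In addition, with $\eps_k:=\|U_k|_{t=0}\|_{L^1(\T^d)}$:
\begin{itemize}
\item for \eqref{VP}, $T_k\asymp|\log\eps_k|$;
\item for \eqref{KE} and \eqref{VB}, $T_k\to0$ and $T_k\asymp|\log\eps_k|/|n_k|$, where $n_k$ is the frequency of the growing mode followed by $f^k$.
\end{itemize}
\end{Thm}
It will be deduced from the main result, Theorem~\ref{main}, which is \cite[Theorem~6.1]{Bar} under weaker hypotheses on the data. Two details of that statement are false if read literally. Remark~\ref{comparison} says how we amend them, and Appendix~\ref{appendix} gives the counterexamples.

\section{Ideas of proof}
\subsection{Phases}\label{phases}
As in \cite{Gre,Bar}, we look for $f$ as a superposition of graphs,
\begin{equation}\label{superposition}
f(t,x,\cdot)=\int\rho^w(t,x)\,\delta_{v^w(t,x)}\dd\mu(w),
\end{equation}
where each phase solves
\begin{equation}\label{multi}
\partial_t\rho^w+\Div(\rho^wv^w)=0,\qquad\partial_tv^w+(v^w\cdot\nabla)v^w=-\nabla U.
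\end{equation}
The equilibrium is $(\rho^w,v^w)=(1,w)$. By the chain rule, \eqref{multi} implies \eqref{weak} for each $\rho^w\delta_{v^w}$. For our solutions $v^w-w$ is bounded, so only a bounded set of labels meets the support of $\varphi$, and integrating in $w$ gives \eqref{weak} for $f$.

\subsection{Sketch of the argument}
The difficulty is that the nonlinear terms lose a derivative, while the radius of analyticity may only decrease at a speed $\Gamma$ barely above the linear growth rate. In \cite{Bar}, this is handled by a variant of Caflisch's theorem \cite{Caf}, with singular weights on a scale of spaces and estimates on the derivatives of all the nonlinear terms.

We observe instead that for irrotational phases, the nonlinearity is the derivative of an expression $Q$ which contains no derivative. At frequency $n$, it costs a factor $|n|$. If the linear flow grows like $e^{\gamma|n|t}$ with $\gamma<\Gamma$, this factor is absorbed by
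\[
|n|\int_0^te^{-(\Gamma-\gamma)|n|(t-\sigma)}\dd\sigma\leq\frac1{\Gamma-\gamma},
\]
provided the supremum in time is taken \emph{before} the sum over $n$. The resulting norm is an algebra norm, which is all that is needed to estimate $Q$, and no constant depends on the length of the time interval. This way of gaining a derivative comes from the work of Duchon and Robert on vortex sheets \cite{DR}; the order of the norms is also that of Chemin and Lerner \cite{CL}.

For the linear flow, we estimate the potential in $L^2$ in time through its Volterra equation, as is customary in Landau damping \cite{MV}. The lower bound on the dispersion functions is obtained in \cite{Bar} by compactness. Here it follows from a classical use of Harnack's inequality.

\subsubsection*{Outline}
Section~\ref{model} recalls the abstract model, and Section~\ref{linear} treats its linearization. The main result is stated and proved in Section~\ref{nonlinear}. Theorem~\ref{kinetic} is derived in Section~\ref{consequences}. Only textbook results are used without proof.

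\section{The abstract model}\label{model}
\subsection{Equations and assumptions}
The model of \cite{Bar} consists of \eqref{multi} and
\begin{equation}\label{force}
U=A\left[\int\Phi(v^w)\rho^w\dd\mu(w)\right].
\end{equation}
Here $\Phi(w)=\sum_{j\in\N^d}a_jw^j$ is a power series on $\R^d$ with values in a finite dimensional real normed space $E$, and $A$ is a Fourier multiplier whose symbol $P(n)$ is a linear form on the complexification of $E$. We put $\phi(\lambda):=\sum_j|a_j|\lambda^{|j|}$. The hypotheses are those of \cite{Bar}, where $R_0$ is called $r_0$.
\begin{Ass}\label{assumption}
We have $P(-n)=\overline{P(n)}$, and there are $M,R_0>0$ such that
\[
\sup_n|P(n)|,\quad\int|\Phi|\dd\mu,\quad\int\phi'(|w|+R_0)\dd\mu(w),\quad\int\phi''(|w|+R_0)\dd\mu(w)
\]
are all at most $M$. In particular $\int|\mathrm{d}\Phi|\dd\mu\leq M$.
\end{Ass}

The labels $w$ range over a Borel set $\Omega\subset\R^d$ of full $\mu$-measure, all families are Borel in $w$, and $|\cdot|_\infty$ is the supremum over $\Omega$. One may take $\Omega=\R^d$, or discard a null set to work with essential suprema. Functions may be complex valued. Vectors and matrices carry their Hermitian norms, pairs carry the maximum of the two norms, and the dot product is bilinear. For $\delta\geq0$, $\XX_\delta$ is the space of families $g^w(x)=\sum_n\hat g_n(w)e^{in\cdot x}$ such that
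\[
\|g\|_\delta:=\sum_{n\in\Z^d}e^{\delta|n|}|\hat g_n|_\infty<+\infty.
\]

\subsection{Conservative structure}
Write $\rho^w=1+r^w$, $v^w=w+u^w$ and $p=(r,u)$. Then $U=\overline U+V[p]+W[p]$, where $\overline U:=P(0)\int\Phi\dd\mu$ is a constant and
\begin{gather*}
V[p]:=A\int\big\{\Phi(w)r^w+\mathrm{d}\Phi(w)u^w\big\}\dd\mu(w),\qquad W[p]:=A\int G_w(p^w)\dd\mu(w),\\
G_w(r,u):=(1+r)\big\{\Phi(w+u)-\Phi(w)\big\}-\mathrm{d}\Phi(w)u.
\end{gather*}
In terms of the vorticity $\omega_{ij}:=\partial_iu_j-\partial_ju_i$, we have
\begin{equation}\label{lamb}
(u\cdot\nabla)u=\tfrac12\nabla(u\cdot u)+b,\qquad b_j:=\sum_iu_i\omega_{ij}.
\end{equation}
So when $\omega=0$, the system \eqref{multi}-\eqref{force} is equivalent to
\begin{equation}\label{conservative}
(\partial_t+w\cdot\nabla)p+\big(\Div u,\nabla V[p]\big)=-\partial Q(p),
\end{equation}
where
\[
Q(p):=\big(ru,\ \tfrac12u\cdot u+W[p]\big),\qquad\partial(Q_1,Q_2):=(\Div Q_1,\nabla Q_2).
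\]
We write $p\in\LL_0$ if every $r^w$ has zero mean and every $u^w$ is a gradient.

\subsection{Examples}\label{examples}
In the three models we take $P(0)=0$, so that $\overline U=0$. For \eqref{VP} and \eqref{VB}, we take $\Phi=1$ and, for $n\neq0$, $P(n)=|n|^{-2}$ and $P(n)=1$ respectively. Assumption~\ref{assumption} then holds for every $\mu$. For \eqref{KE}, we take $\Phi(w)=w\otimes w$ and $P(n)X=-\nu\cdot X\nu$, which means
\begin{equation}\label{pressure}
-\Delta U=\Div\Div\int\rho^wv^w\otimes v^w\dd\mu(w).
\end{equation}
Assumption~\ref{assumption} then holds if $\mu$ has a second moment. We return to this condition, and to the constraint $\varrho=1$, in Subsection~\ref{euler}.

\section{The linearized system}\label{linear}
The linearized system is \eqref{conservative} with right-hand side zero. At frequency $n$ it reads $(\partial_t+in\cdot w)\hat p_n=B_n\hat p_n$, where the operator $B_n$ is bounded for $|\cdot|_\infty$ and $B_0=0$. Picard iteration on $e^{itn\cdot w}\hat p_n$ gives a unique solution $S_n(t)\hat p_n(0)$, which grows at most exponentially, and Duhamel's formula holds for bounded sources. Derivatives and integrals in time are always taken at fixed $w$. We call $S_t$ the operator which acts as $S_n(t)$ at each frequency.

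\subsection{Growing modes}
Let $\tilde g(z):=\int_0^\infty e^{-z\tau}g(\tau)\dd\tau$ denote the Laplace transform. For $n\neq0$, $\tau\geq0$ and $\Re z>0$, set
\begin{gather*}
K_n(\tau):=-P(n)\int\big\{\tau\Phi(w)+i\,\mathrm{d}\Phi(w)\nu\big\}e^{-i\tau\nu\cdot w}\dd\mu(w),\\
D_n(z):=1-\tilde K_n(z)=1+P(n)\int\left\{\frac{\Phi(w)}{(z+i\nu\cdot w)^2}+\frac{i\,\mathrm{d}\Phi(w)\nu}{z+i\nu\cdot w}\right\}\dd\mu(w).
\end{gather*}
The function $D_n$ is holomorphic, and
\begin{equation}\label{Dbound}
|D_n(z)-1|\leq M^2\big((\Re z)^{-1}+(\Re z)^{-2}\big).
\end{equation}
If $D_n(z)=0$, substitution shows that
\begin{equation}\label{mode}
m^w(t,x):=-e^{|n|zt+in\cdot x}\left(\frac1{(z+i\nu\cdot w)^2},\frac{i\nu}{z+i\nu\cdot w}\right)
\end{equation}
solves the linearized system, with $V[m]=e^{|n|zt+in\cdot x}$.

We say that $\mu$ is \emph{unstable} if some $D_n$ has a zero. This is the condition of \cite{Bar}, written for $z=\lambda/|n|$. In the examples, $D_n$ equals $1+I_n/|n|^2$ for \eqref{VP}, $z^2I_n$ for \eqref{KE} and $1+I_n$ for \eqref{VB}, so we recover Definition~\ref{penrose}. From now on $\mu$ is unstable, and
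\[
\gamma_0:=\sup\{\Re z:\ D_n(z)=0\text{ for some }n\neq0\}.
\]
This number is positive, and it is finite by \eqref{Dbound}.

\subsection{The semigroup bound}
\begin{Lem}\label{harnack}
For $\gamma>\gamma_0$, there is $\kappa=\kappa(\gamma,\gamma_0,M)>0$ such that $|D_n(z)|\geq\kappa$ whenever $n\neq0$ and $\Re z\geq\gamma$.
\end{Lem}
\begin{proof}
By \eqref{Dbound}, $|D_n|\geq1/2$ for $\Re z\geq x_1:=1+4M^2$. In the half-plane $\Re z>\gamma_0$, we have $0<|D_n|\leq C:=1+M^2(\gamma_0^{-1}+\gamma_0^{-2})$, so $H:=\log(C/|D_n|)$ is harmonic and nonnegative there. If $\gamma\leq x<x_1$ and $y\in\R$, Harnack's inequality in the disk of center $x_1+iy$ and radius $x_1-\gamma_0$ gives
\[
H(x+iy)\leq\frac{2(x_1-\gamma_0)}{x-\gamma_0}H(x_1+iy)\leq\frac{2x_1}{\gamma-\gamma_0}\log(2C).\qedhere
\]
\end{proof}

We will use the Paley--Wiener theorem \cite[Theorem~19.2]{Rud}: the Laplace transform is a bijection from the functions $g$ with $e^{-\gamma\tau}g\in L^2(\R_+)$ onto the holomorphic functions $F$ on $\{\Re z>\gamma\}$ for which $\sup_{x>\gamma}\frac1{2\pi}\int|F(x+iy)|^2\dd y$ is finite, and this supremum equals $\|e^{-\gamma\tau}g\|_{L^2}^2$.

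\begin{Prop}\label{semigroup}
For $\gamma>\gamma_0$, there is $C_0=C_0(\gamma,\gamma_0,M)\geq1$ such that for all $n\in\Z^d$, $t\geq0$ and bounded $g$,
\[
|S_n(t)g|_\infty\leq C_0e^{\gamma|n|t}|g|_\infty.
\]
\end{Prop}
\begin{proof}
We may suppose $n\neq0$ and $|g|_\infty=1$. Let $(\hat r,\hat u)$ be the solution and $\cV$ the Fourier coefficient of its potential $V$, as functions of $\tau=|n|t$. With $\chi(\tau):=e^{-i\tau\nu\cdot w}$, integrating the equation for $\hat u$ and then the one for $\hat r$ gives
\begin{equation}\label{explicit}
\begin{aligned}
\hat u(\tau)&=\chi(\tau)\hat u(0)-i\nu\int_0^\tau\chi(\tau-\sigma)\cV(\sigma)\dd\sigma,\\
\hat r(\tau)&=\chi(\tau)\big\{\hat r(0)-i\tau\nu\cdot\hat u(0)\big\}-\int_0^\tau(\tau-\sigma)\chi(\tau-\sigma)\cV(\sigma)\dd\sigma.
\end{aligned}
\end{equation}
Inserting this in the definition of $V$, we find $\cV=h+K_n*\cV$ on $\R_+$, where the contribution $h$ of the data satisfies $|h(\tau)|\leq M^2(2+\tau)$. Hence $\tilde\cV=\tilde h/D_n$ for large $\Re z$. By Lemma~\ref{harnack}, the Paley--Wiener theorem applied to $\tilde h/D_n$, and the injectivity of the Laplace transform,
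\[
\|e^{-\gamma\tau}\cV\|_{L^2}\leq\kappa^{-1}\|e^{-\gamma\tau}h\|_{L^2}\leq\kappa^{-1}M^2\|(2+\tau)e^{-\gamma\tau}\|_{L^2}.
\]
We conclude with \eqref{explicit} and the Cauchy--Schwarz inequality:
\[
|(\hat r,\hat u)(\tau)|_\infty\leq1+\tau+e^{\gamma\tau}\|(1+\sigma)e^{-\gamma\sigma}\|_{L^2}\|e^{-\gamma\sigma}\cV\|_{L^2}\leq C_0e^{\gamma\tau}.\qedhere
\]
\end{proof}

\section{The nonlinear system}\label{nonlinear}
\subsection{Statement of the main result}
Fix $\Gamma>\gamma_0$. For $T\geq0$, let $\cA_T$ be the Banach space of families $g^w(t,x)$, $t\in[0,T]$, whose Fourier coefficients are continuous in $t$ for each $w$, and such that
\[
\tn g_T:=\sum_{n\in\Z^d}\ \sup_{0\leq t\leq T}e^{\Gamma(T-t)|n|}|\hat g_n(t)|_\infty<+\infty.
\]
Consider a classical solution to \eqref{multi}-\eqref{force} with data $\pin$, written as $p=S_t\pin+q$. We call it \emph{analytic} if $q$ is bounded in $\XX_\delta$ for some $\delta>0$ and if each function $t\mapsto|\hat q_n(t)|_\infty$ is continuous. This covers the uniqueness class of \cite{Bar}, in which $q$ is continuous with values in some $\XX_\delta$, $\delta>0$.

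\begin{Thm}\label{main}
Suppose that Assumption~\ref{assumption} holds, that $\mu$ is unstable and that $\Gamma>\gamma_0$. There is $\eps_0=\eps_0(\Gamma,\gamma_0,R_0,M)>0$ with the following property. Let $\delta_0>0$, $T:=\delta_0/\Gamma$, and let $\pin$ be data with zero vorticity such that
\[
\eta:=\|\pin\|_{\delta_0}\leq\eps_0.
\]
Then \eqref{multi}-\eqref{force} has an analytic solution $p=S_t\pin+q$ on $[0,T]$ with data $\pin$, and:
\begin{enumerate}
\item[(i)] $q(t)\in\LL_0$ and $\|q(t)\|_{\delta_0-\Gamma t}\leq\tn q_T\leq\eta^2/\eps_0$ for all $t\in[0,T]$;
\item[(ii)] if $\pin$ is real, then $p$ is real and $\rho^w\geq0$;
\item[(iii)] for $0\leq\delta<\delta_0$, the family $q^w(t,x+tw)$ is continuous from $[0,(\delta_0-\delta)/\Gamma]$ to $\XX_\delta$, and so is $q$ itself once restricted to any bounded set of labels;
\item[(iv)] every analytic solution with data $\pin$ on an interval $[0,T']\subset[0,T]$ coincides with $p$.
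\end{enumerate}
\end{Thm}

\begin{Rem}\label{comparison}
In \cite[Theorem~6.1]{Bar}, the data lie in $\LL_0$, and their size $\eta'$ is measured with the weight $|n|e^{\delta_0|n|}$, separately for $r$ and $u$. Such data have no zero mode, so $\eta\leq2\eta'$, and one recovers that statement with the constant $\eps_0/4$, up to the following two points.
\begin{itemize}
\item The dependence of $\eps_0$ on $\gamma_0$ is not listed in \cite{Bar}, although the constants of the proof there contain $1/(\Gamma-\gamma_0)$. It cannot be avoided. The essential fact is that $\eps_0$ does not depend on $\delta_0$.
\item In \cite{Bar}, $q$ is said to be continuous in $\XX_\delta$ with no restriction on the labels. By (iii) this is true when $\mu$ has bounded support. It is also true for every $\mu$ when the data decay in $w$ as growing modes do. In general it is false, because free transport is not strongly continuous on $L^\infty(\mu)$.
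\end{itemize}
These claims are proved in Appendix~\ref{appendix}, which is not used elsewhere.
\end{Rem}

In what follows, $\gamma:=(\gamma_0+\Gamma)/2$ and $C_0$ is given by Proposition~\ref{semigroup}.

\subsection{Properties of the norm}
\begin{Lem}\label{norm}
For every $T\geq0$:
\begin{enumerate}
\item[(a)] $\tn{gh}_T\leq\tn g_T\tn h_T$, and likewise $\|gh\|_\delta\leq\|g\|_\delta\|h\|_\delta$;
\item[(b)] $\tn{S_tg}_T\leq C_0\|g\|_{\Gamma T}$;
\item[(c)] if $|\hat h_n(t)|_\infty\leq|n|\int_0^te^{\gamma|n|(t-\sigma)}|\hat g_n(\sigma)|_\infty\dd\sigma$ for all $n$ and $t\leq T$, then
\[
\tn h_T\leq\frac{\tn g_T}{\Gamma-\gamma}.
\]
\end{enumerate}
\end{Lem}
\begin{proof}
Point (a) follows from $e^{\delta|n+n'|}\leq e^{\delta|n|}e^{\delta|n'|}$ for $\delta\geq0$, and (b) from Proposition~\ref{semigroup}. For (c), let $[g]_n$ be the $n$-th term of the sum defining $\tn g_T$. Then
\[
e^{\Gamma(T-t)|n|}|\hat h_n(t)|_\infty\leq[g]_n\,|n|\int_0^te^{-(\Gamma-\gamma)|n|(t-\sigma)}\dd\sigma\leq\frac{[g]_n}{\Gamma-\gamma}.
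\]
Take the supremum in $t$ and sum over $n$.
\end{proof}

\subsection{Estimate of the Duhamel term}
Equation \eqref{conservative} with data $\pin$ is equivalent to
\begin{equation}\label{duhamel}
p=S_t\pin+\cN(p),\qquad\cN(p)(t):=-\int_0^tS_{t-\sigma}\,\partial Q(p(\sigma))\dd\sigma.
\end{equation}
Note that $W$ and $\cN$ vanish at $0$. Set $\Lambda:=C_0(3+4M^2)/(\Gamma-\gamma)$.

\begin{Lem}\label{lipschitz}
Let $T\geq0$ and $R\leq\min(1,R_0)$. On the closed ball of radius $R$ of $\cA_T$, the map $W$ is $4M^2R$-Lipschitz and the map $\cN$ is $\Lambda R$-Lipschitz.
\end{Lem}
\begin{proof}
Fix $w$, and consider $G_w$ on the functions of $(t,x)$ of norm at most $R$. The monomial $(w+u)^j$ is a product of $|j|$ factors $w_i+u_i$, each of norm at most $|w|+R_0$. By Lemma~\ref{norm}(a), the first two differentials of $u\mapsto\Phi(w+u)$ are therefore bounded by $\phi'(|w|+R_0)$ and $\phi''(|w|+R_0)$, which are finite for $\mu$-almost every $w$. As $\tn{1+r}_T\leq2$, the second differential of $G_w$ is bounded by $2(\phi'+\phi'')(|w|+R_0)$. Its first differential vanishes at $0$, so $G_w$ is Lipschitz with $R$ times this constant. Integrating in $w$ and using $|P|\leq M$ gives the claim for $W$.

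On the same ball, $ru$ is $2R$-Lipschitz and $u\cdot u/2$ is $R$-Lipschitz, so $Q$ is $(3+4M^2)R$-Lipschitz. At frequency $n$, the operator $S_{t-\sigma}\partial$ has norm at most $C_0|n|e^{\gamma|n|(t-\sigma)}$. The claim for $\cN$ follows from Lemma~\ref{norm}(c).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It is enough to obtain an analytic solution, and its uniqueness, on the intervals $[0,T']$ with $T'<T$. Indeed, this weaker result applied with a smaller $\Gamma>\gamma_0$ and the same $\delta_0$ gives a longer interval and larger weights, hence the full statement. We choose
\[
R:=\min\Big(1,R_0,\frac1{2\Lambda}\Big),\qquad\eps_0:=\frac R{4C_0^2}.
\]

\noindent\underline{Step one:} existence.

Let $\ell:=S_t\pin$. By Lemma~\ref{norm}(b), $\tn\ell_T\leq C_0\eta\leq R/4$. By Lemma~\ref{lipschitz}, $p\mapsto\ell+\cN(p)$ sends the closed ball of radius $R$ of $\cA_T$ into itself and is $1/2$-Lipschitz there. Its fixed point $p$ satisfies $\tn p_T\leq2C_0\eta$. Using Lemma~\ref{lipschitz} again with this radius, we get for $q=\cN(p)$
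\begin{equation}\label{qbound}
\tn q_T\leq\Lambda(2C_0\eta)^2\leq\frac{\eta^2}{\eps_0}\leq\frac R4.
\end{equation}
On $[0,T']$ the Fourier coefficients of $p$ decay exponentially, so $p$ is a classical solution to \eqref{conservative}. Both $(\partial_t+w\cdot\nabla)p$ and $(\partial_t+w\cdot\nabla)q$ are pairs made of a divergence and a gradient. Hence the vorticity of $p$ remains zero, so that $p$ solves \eqref{multi}-\eqref{force}, and $q(t)\in\LL_0$ since $q(0)=0$. This gives (i).

As $P(-n)=\overline{P(n)}$, the maps $S_t$ and $\cN$ preserve real families. Moreover $|r^w|\leq R\leq1$. This gives (ii).

\smallskip
\noindent\underline{Step two:} continuity.

For each $n$, the equation shows that $\partial_t(e^{itn\cdot w}\hat q_n)$ is bounded in $(t,w)$. So $e^{itn\cdot w}\hat q_n$ is Lipschitz in $t$ for $|\cdot|_\infty$. It follows that $|\hat q_n(t)|_\infty$ is continuous, so that $p$ is analytic, and that $\hat q_n$ is Lipschitz in $t$ uniformly on bounded sets of labels. Since $\tn q_T$ is finite, the Fourier series converges normally in $\XX_\delta$ on $[0,(\delta_0-\delta)/\Gamma]$. This gives (iii).

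\smallskip
\noindent\underline{Step three:} uniqueness.

Let $p'=\ell+q'$ be an analytic solution on $[0,T']$, with $T'<T$ and $q'$ bounded in $\XX_\delta$, $\delta>0$. Let $[0,t_0]$ be the largest interval on which $q'=q$, and suppose $t_0<T'$. Take $t_0\leq\theta\leq\min(T',t_0+\delta/(2\Gamma))$. Treating separately $t\leq t_0$ and $t\geq t_0$, we see that the $n$-th term of $\tn{q'}_\theta$ is at most
\[
C\big(e^{-\Gamma(T-T')|n|}+e^{-\delta|n|/2}\big),
\]
with $C$ independent of $n$ and $\theta$. The same bound holds for $\ell$, so the vorticity $\omega$ of $p'$ belongs to $\cA_\theta$. Each term of $\tn{q'}_\theta$ is continuous in $\theta$, so by dominated convergence and \eqref{qbound}, $\tn{q'}_\theta\to\tn q_{t_0}\leq R/4$ as $\theta\to t_0$. We fix $\theta>t_0$ such that $\tn{p'}_\theta\leq R$.

Define $b$ from $p'$ as in \eqref{lamb}. The curl of the velocity equation is
\[
(\partial_t+w\cdot\nabla)\omega_{ij}=\partial_jb_i-\partial_ib_j,\qquad\omega|_{t=0}=0.
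\]
By Lemma~\ref{norm}(c) and (a), and since $R\leq(\Gamma-\gamma)/6$,
\[
\tn\omega_\theta\leq\frac2{\Gamma-\gamma}\tn b_\theta\leq\frac{2R}{\Gamma-\gamma}\tn\omega_\theta\leq\frac13\tn\omega_\theta.
\]
So $\omega=0$. Thus $p$ and $p'$ both solve \eqref{duhamel} in the ball of radius $R$ of $\cA_\theta$, where $\cN$ is $1/2$-Lipschitz. They coincide on $[0,\theta]$, which contradicts the definition of $t_0$. This gives (iv).\qed

\section{Consequences}\label{consequences}
We now prove Theorem~\ref{kinetic}. One family of solutions, with a fixed frequency and a small amplitude $c$, serves for the three models. Implicit constants do not depend on $c$.

\subsection{Almost Lyapounov instability}
Given $\alpha\in(0,1]$, the definition of $\gamma_0$ lets us choose $\Gamma>\gamma_0$, $n\neq0$ and a zero $z$ of $D_n$ such that
\begin{equation}\label{choice}
(1-\alpha/2)\Gamma\leq(1-\alpha/3)\Re z.
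\end{equation}
With $m$ as in \eqref{mode}, we define
\begin{equation}\label{data}
p_*=(r_*,u_*):=c\,\Re m,\qquad\pin:=\Big(r_*,\frac{u_*}{1+r_*}\Big)\Big|_{t=0},\qquad T_c:=\frac{(1-\alpha/2)|\log c|}{|n|\Re z}.
\end{equation}
The division by $1+r_*$ makes the initial momentum affine in $c$, which will be useful for \eqref{KE}. The velocity in $\pin$ is the product of $\nu$ by a function of $n\cdot x$, so its vorticity is zero.

\begin{Prop}\label{growth}
For small $c>0$, the solution with data $\pin$ exists on $[0,T_c+1]$, is real, has nonnegative densities of mean one, and satisfies
\begin{gather}
\|\pin\|_1\lesssim c,\qquad\|U|_{t=0}-\overline U\|_{L^1(\T^d)}\asymp c,\label{initial}\\
\tn{U-\overline U}_{T_c+1}\lesssim c^{\alpha/3},\qquad\|U-\overline U\|_{L^1((0,T_c)\times\T^d)}\gtrsim c^{\alpha/2}.\label{final}
\end{gather}
\end{Prop}
\begin{proof}
Expanding $1/(1+r_*)$ in the algebra $\XX_\delta$, we have
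\begin{equation}\label{neumann}
\|\pin-p_*(0)\|_\delta\leq2\|p_*(0)\|_\delta^2\qquad\text{whenever }\|p_*(0)\|_\delta\leq1/2.
\end{equation}
With $\delta=1$, this gives $\|\pin\|_1\lesssim c$. As $V$ is bounded, it also gives, by Lemma~\ref{lipschitz} with $T=0$, that $U|_{t=0}-\overline U=c\cos(n\cdot x)+O(c^2)$ uniformly in $x$. This proves \eqref{initial}.

Now let $\delta_0:=\Gamma(T_c+1)$. By \eqref{choice}, $\|p_*(0)\|_{\delta_0}\lesssim ce^{\Gamma|n|T_c}\leq c^{\alpha/3}$. By \eqref{neumann}, Theorem~\ref{main} applies with $\eta\lesssim c^{\alpha/3}$. The mean of $\rho^w$ is conserved, hence equal to one. Since $p-p_*=S_t(\pin-p_*(0))+q$, Lemma~\ref{norm}(b) yields
\[
\tn p_{T_c+1}\lesssim c^{\alpha/3},\qquad\tn{p-p_*}_{T_c+1}\lesssim c^{2\alpha/3}.
\]
Recall that $U-\overline U=V[p]+W[p]$. By Lemma~\ref{lipschitz}, we get the first part of \eqref{final} and, uniformly on $[0,T_c]\times\T^d$,
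\[
U-\overline U=c\,\Re\big(e^{|n|zt+in\cdot x}\big)+O(c^{2\alpha/3}).
\]
For $t\in[T_c-1,T_c]$, the first term has $L^1(\T^d)$ norm $\frac2\pi ce^{|n|t\Re z}\gtrsim c^{\alpha/2}$, which dominates the error. This is the second part of \eqref{final}.
\end{proof}

Let $f_c$ be given by \eqref{superposition}. By \eqref{initial}, each $x$-derivative of $\pin$ is $O(c)$ uniformly in $w$. So for $\varphi\in C_c^\infty(\R^d)$, the chain rule applied to $\rho^w\varphi(v^w)-\varphi(w)$ gives
\begin{equation}\label{observables}
\|\langle f_c|_{t=0},\varphi\rangle-\langle\mu,\varphi\rangle\|_{W^{s,\infty}}\lesssim c.
\end{equation}
With the choices of Subsection~\ref{examples}, $f_c$ solves the corresponding model. This is clear for \eqref{VP} and \eqref{VB}, and it is checked below for \eqref{KE}.

For \eqref{VP}, take $f^k:=f_{c_k}$ and $T_k:=T_{c_k}$ with any $c_k\to0$. The quotient in \eqref{ratio} is $\gtrsim c_k^{-\alpha/2}$, and $\eps_k\asymp c_k$. This proves Theorem~\ref{kinetic} in that case.

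\subsection{Ill-posedness by scaling}
Equations \eqref{KE} and \eqref{VB} are invariant under $(t,x)\mapsto(kt,kx)$ for positive integers $k$. For large $k$, set
\[
c_k:=e^{-\sqrt k},\qquad f^k(t,x,\cdot):=f_{c_k}(kt,kx,\cdot),\qquad T_k:=T_{c_k}/k,\qquad n_k:=kn.
\]
The scaling divides the numerator of \eqref{ratio} by $k$, multiplies the denominator by at most $k^{s\alpha}$, and preserves the $L^1$ norm of the initial potential. By \eqref{final} and \eqref{observables}, the quotient is $\gtrsim k^{-1-s\alpha}e^{\alpha\sqrt k/2}$, which tends to infinity. Moreover $\eps_k\asymp c_k$, so that $T_k\asymp|\log\eps_k|/|n_k|\asymp k^{-1/2}$, as required.

\subsection{The constraint in the kinetic Euler equation}\label{euler}
Suppose first, as in \cite{Bar}, that $\mu$ has a second moment. We have to show that $h:=\varrho-1$ vanishes for $f_c$.

Since $I_n(z)=0$, we have $\int r_*^w\dd\mu=0$ for all times. The linearized continuity equation then gives $\Div\int(wr_*^w+u_*^w)\dd\mu=0$. By \eqref{data}, at $t=0$ we have $\rho^w=1+r_*^w$ and $\rho^wv^w=w+wr_*^w+u_*^w$. Hence $h=\partial_th=0$ at $t=0$. Next, by \eqref{multi} and \eqref{pressure},
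\[
\partial_t^2h=\Div\Div\int\rho^wv^w\otimes v^w\dd\mu+\Div(\varrho\nabla U)=\Div(h\nabla U),
\]
an equation already used in \cite{Bar}. So $h(t)=\int_0^t(t-\sigma)\Div(h\nabla U)(\sigma)\dd\sigma$. For every frequency $n'\neq0$, we have $t-\sigma\leq\gamma^{-1}e^{\gamma|n'|(t-\sigma)}$ and $|n'|\leq\Gamma^{-1}e^{\Gamma|n'|}$. Therefore, by Lemma~\ref{norm} and \eqref{final},
\[
\tn h_{T_c}\lesssim\tn{\nabla U}_{T_c}\tn h_{T_c}\lesssim\tn U_{T_c+1}\tn h_{T_c}\lesssim c^{\alpha/3}\tn h_{T_c}.
\]
As $\tn h_{T_c}\leq\tn p_{T_c}$ is finite, $h=0$ on $[0,T_c]$ for small $c$.

Finally, the case of a general $\mu$ reduces to the previous one, because \eqref{ratio} only involves the numbers $\langle\mu,\varphi_i\rangle$. Let $\mu_j$ be the image of $\mu$ by the projection onto the closed ball of radius $j$. For large $j$, $\langle\mu_j,\varphi_i\rangle=\langle\mu,\varphi_i\rangle$ for all $i$. The function $I_n$ of $\mu_j$ converges locally uniformly to that of $\mu$, which has a zero for some $n$, and is not identically zero since $z^2I_n(z)\to1$ as $z\to+\infty$. By Hurwitz's theorem, $\mu_j$ is unstable for large $j$, and the solutions built around $\mu_j$ satisfy \eqref{ratio}. The proof of Theorem~\ref{kinetic} is complete.\qed

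\appendix
\section{On the two points of Remark \ref{comparison}}\label{appendix}
\subsubsection*{The constant depends on $\gamma_0$}
Take $d=1$, $\mu$ the Dirac mass at $0$, $\Omega=\{0\}$, $\Phi=1$ and $P\equiv-g^2$ with $1/2<g<1$. Then $\gamma_0=g$, and we may take $\Gamma=M=R_0=1$. For $\pin=ce^{ix}(1,ig)$, the linear solution is $e^{gt}\pin$, and the iteration of Step one only adds frequencies $n\geq2$. By \eqref{conservative}, $y:=\hat r_2-i\hat u_2/g$ solves $y'=2gy+3gc^2e^{2gt}$ with $y(0)=0$. Hence $|\hat q_2(t)|\geq|y(t)|/3=gc^2te^{2gt}$. For $\delta_0=T=1/(1-g)$ and $c$ small, we have $\eta=ce^T$ and $\|q(T)\|_0\geq gTe^{-2}\eta^2$. So (i) forces $\eps_0\leq e^2(1-g)/g$, which tends to $0$ as $g\to1$.

\subsubsection*{Continuity uniformly in all labels can fail}
Take $d=1$, $\mu$ the standard Gaussian, $\Phi=1$, $P(\pm1)=-2$ and $P(n)=0$ otherwise. The function $D_1(z)=1-2\int_0^\infty\tau e^{-z\tau-\tau^2/2}\dd\tau$ goes from $-1$ to $1$ on $(0,+\infty)$, so $\mu$ is unstable. For $\pin=(0,c\sin2x)$, the solution is $\pi$-periodic, so $U=0$. Thus $u^w(t,x)=\beta(t,x-tw)$, where $\beta$ solves Burgers' equation. Since $\partial_t\beta|_{t=0}=-c^2\sin4x$, we have $\hat\beta_4(t)\neq0$ for small $t>0$. The velocity component of $\hat q_4$ is $e^{-4itw}\hat\beta_4(t)$, which is not continuous in $L^\infty(\mu)$ at such times.

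\subsubsection*{It holds for decaying data}
Say that a family $g$ \emph{decays} if for each $n$ and $t$, $\hat g_n(t,w)\to0$ as $|n\cdot w|\to+\infty$. The modes \eqref{mode} decay. Decaying families form a closed subspace of $\cA_T$. It is stable under products, because $|n\cdot w|$ or $|n'\cdot w|$ is large when $|(n+n')\cdot w|$ is.

Suppose that $\pin$ and $p$ decay, and let $(r',u')=p':=S_t\pin+\cN(p)$. Then $u'$ solves the free transport equation with source $-\nabla(V[p']+W[p])-\nabla(u\cdot u)/2$. The first part does not depend on $w$, so its contribution decays by the Riemann--Lebesgue lemma. That of the second part decays by dominated convergence. So $u'$ decays, and then so does $r'$, whose source is $-\Div(u'+ru)$. It follows that $S_t\pin$ (take $p=0$) and the fixed point both decay, hence so does $q$. By Step two,
\[
|\hat q_n(t',w)-\hat q_n(t,w)|\leq C|t'-t|+|e^{i(t'-t)n\cdot w}-1|\,|\hat q_n(t,w)|,
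\]
which tends to $0$ uniformly in $w$ as $t'\to t$. By normal convergence, $q$ is continuous from $[0,(\delta_0-\delta)/\Gamma]$ to $\XX_\delta$.

\begin{thebibliography}{99}
\bibitem{Bar} A.~Baradat. Nonlinear instability in Vlasov type equations around rough velocity profiles. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37(3):489--547, 2020. arXiv:1811.01350.
\bibitem{BEH} A.~Baradat, L.~Ertzbischoff and D.~Han-Kwan. Multiphasic formulation of Vlasov equations and applications. arXiv:2609.12659, 2026.
\bibitem{Bian} D.~Bian. From linear to nonlinear instabilities with application to plasma columns. arXiv:2606.15824, 2026.
\bibitem{Caf} R.~E. Caflisch. A simplified version of the abstract Cauchy-Kowalewski theorem with weak singularities. \emph{Bull. Amer. Math. Soc.}, 23:495--500, 1990.
\bibitem{CL} J.-Y. Chemin and N.~Lerner. Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes. \emph{J. Differential Equations}, 121:314--328, 1995.
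\bibitem{DR} J.~Duchon and R.~Robert. Global vortex sheet solutions of Euler equations in the plane. \emph{J. Differential Equations}, 73:215--224, 1988.
\bibitem{Gre} E.~Grenier. Oscillations in quasineutral plasmas. \emph{Comm. Partial Differential Equations}, 21:363--394, 1996.
\bibitem{GN} E.~Grenier and T.~T. Nguyen. Generator functions and their applications. arXiv:1912.00896, 2019.
\bibitem{GS} Y.~Guo and W.~A. Strauss. Nonlinear instability of double-humped equilibria. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 12:339--352, 1995.
\bibitem{HH} D.~Han-Kwan and M.~Hauray. Stability issues in the quasineutral limit of the one-dimensional Vlasov-Poisson equation. \emph{Comm. Math. Phys.}, 334:1101--1152, 2015.
\bibitem{HN2} D.~Han-Kwan and T.~T. Nguyen. Ill-posedness of the hydrostatic Euler and singular Vlasov equations. \emph{Arch. Ration. Mech. Anal.}, 221:1317--1344, 2016.
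\bibitem{HN1} D.~Han-Kwan and T.~T. Nguyen. Nonlinear instability of Vlasov-Maxwell systems in the classical and quasineutral limits. \emph{SIAM J. Math. Anal.}, 48:3444--3466, 2016.
\bibitem{Met} G.~M\'etivier. Remarks on the well-posedness of the nonlinear Cauchy problem. \emph{Contemp. Math.}, 368:337--356, 2005.
\bibitem{MV} C.~Mouhot and C.~Villani. On Landau damping. \emph{Acta Math.}, 207:29--201, 2011.
\bibitem{Pen} O.~Penrose. Electrostatic instabilities of a uniform non-Maxwellian plasma. \emph{Phys. Fluids}, 3:258--265, 1960.
\bibitem{Rud} W.~Rudin. \emph{Real and complex analysis}. McGraw-Hill, third edition, 1987.
\end{thebibliography}

\end{document}
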